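\documentclass[aps,prb,onecolumn,eqsecnum]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\e}{\epsilon}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\cV}{\mathcal V}
\newcommand{\cU}{\mathcal U}
\newcommand{\cK}{\mathcal K}
\newcommand{\tk}{\tilde\kappa}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title{The Design of Random Surfaces with a Specified Transfer Matrix:\\
Localization of Surface Plasmon Polaritons without Leakage}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We construct one-dimensional random surfaces of a lossless metal on which a surface plasmon polariton is strongly localized, while its leakage into volume waves is exactly zero in every realization. The reflectivity and transmissivity are exactly those of a prescribed pair of coupled-mode equations. The profile has rapidly decaying tails outside a segment of length $L$, which may be exponentially large in the inverse of the roughness amplitude. We also show that this range of lengths cannot be enlarged, apart from the constant in the exponent.
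\end{abstract}

\maketitle

\section{Introduction}

Rough surfaces with prescribed scattering properties are usually designed in a single-scattering approximation, or in a few orders of perturbation theory. This is adequate when the desired effect is itself of low order. The Anderson localization of a surface plasmon polariton is not such an effect, since it builds up through arbitrarily many backscattering events. Each of these can also send energy into the vacuum. This loss, called leakage, makes the transmissivity decay with the length of the surface just as localization does. One would therefore like to have a random surface that localizes and does not leak.

Sornette and co-workers proposed surfaces that are periodic on average~\cite{Sornette}, but simulations found no significant inhibition of leakage on them~\cite{SG}. Maradudin, Simonsen, Leskova, and M\'endez~\cite{MSLM} confined the power spectrum of the roughness to bands of half-width $\Delta k$ about $\pm2k$, where $k$ is the wave number of the surface wave. If $\Delta k<(k-\omega/c)/n$, the first $n$ scattering events cannot reach the radiative region. They confirmed the suppression by perturbative and numerical calculations, and their surfaces were later used in studies of localization~\cite{MSLM2}. For fixed $\Delta k$, however, their argument stops at a finite order. More recent theories treat localization and leakage together by approximate methods, with an impedance boundary condition~\cite{Tarasov}. The removal of Fourier components from the light cone is also a familiar way to reduce the losses of optical cavities~\cite{SP}. Exact cancellation of scattering has been achieved in closed waveguides by fixed-point methods~\cite{BCN}, where only finitely many amplitudes must vanish. For an open surface a continuum of amplitudes must vanish, and we know of no earlier construction that achieves this on a random surface.

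In this work we give such a construction, for the full boundary value problem and without assuming the Rayleigh hypothesis. We specify the backward coupling $\kappa(x)$ of a strictly one-dimensional scattering problem on a segment of length $L$. A convergent iteration then produces a surface that has exactly the reflectivity and transmissivity of that problem, and no leakage. With a random $\kappa$ this gives an exactly known localization length, on surfaces that are exponentially many localization lengths long. Finally, we prove that no surface can combine zero leakage with exponential decay of the field over more than an exponentially large length. Throughout, the metal is lossless and the frequency is fixed.

\section{The Scattered Field}

We use units in which $\omega/c=1$. Vacuum fills the region $z>\zeta(x)$, and a metal with a real dielectric constant $\e<-1$ fills the region $z<\zeta(x)$. In p polarization the magnetic field has one component, which satisfies
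\begin{gather}
(\nabla^2+1)H^>=0\quad(z>\zeta),\qquad (\nabla^2+\e)H^<=0\quad(z<\zeta),\label{helm}\\
H^>=H^<,\qquad \e\,\partial_\perp H^>=\partial_\perp H^<\qquad(z=\zeta),\label{bc}
\end{gather}
where $\partial_\perp=\partial_z-\zeta'\partial_x$. We define
\begin{gather}
\beta_0(q)=(q^2-1)^{1/2},\qquad \beta(q)=(q^2-\e)^{1/2},\qquad D(q)=\beta(q)+\e\beta_0(q),\\
\Gamma(p,q)=\beta(p)-\beta_0(q),\qquad V(p,q)=(\e-1)[\beta(p)\beta_0(q)-pq].
\end{gather}
The roots have positive real parts, except that $\beta_0=-i(1-q^2)^{1/2}$ for $-1<q<1$. Squaring shows that the only zeros of $D$ are $\pm k$, with $k=[\e/(\e+1)]^{1/2}>1$, and that the only zero of $V(p,k)$ is $p=k$. We also have
\begin{equation}
D'(k)=-(\e^2-1)|\e|^{-1/2},\qquad V(-k,k)=2(\e-1)k^2.\label{values}
\end{equation}

We write $\hat g(p)=\int g(x)e^{-ipx}dx$, and call the support of $\hat g$ the spectrum of $g$. With $P=-i\,d/dx$, the operator $A(P)$ multiplies $\hat g(p)$ by $A(p)$. We omit the argument $P$ when no confusion can arise. The total field in the vacuum is sought in the form
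\begin{equation}
H^>(x,z)=e^{-z\beta_0(P)}\psi(x).\label{ray}
\end{equation}
For such a field
\begin{equation}
\int dx\,e^{-ipx+\beta(p)\zeta}\big[(\beta(p)+ip\zeta')H^>-\e\,\partial_\perp H^>\big]_{z=\zeta}
=D(p)\hat\psi(p)+\widehat{\cV\psi}(p),\label{ident}
\end{equation}
where $\cV=\sum_{n\ge1}\cV_n[\zeta^n]$ and
\begin{equation}
\widehat{\cV_n[Y]\psi}(p)=\frac1{n!}\int\frac{dq}{2\pi}\,V(p,q)\,\Gamma(p,q)^{n-1}\,\hat Y(p-q)\,\hat\psi(q).\label{Vn}
\end{equation}
To check this, take $\psi=e^{iqx}$. The integrand in Eq.~(\ref{ident}) becomes $e^{-i(p-q)x+\Gamma\zeta}[\beta(p)+\e\beta_0(q)+i(p+\e q)\zeta']$. One integrates the last term by parts and uses
$[\beta(p)+\e\beta_0(q)]\Gamma-(p+\e q)(p-q)=V$.

The equation
\begin{equation}
D\psi+\cV\psi=0\label{rre}
\end{equation}
is the reduced Rayleigh equation, Eq.~(2.7) of Ref.~\cite{MSLM}, written for the total field. We will show that the solutions of it constructed below give exact solutions of Eqs.~(\ref{helm}) and (\ref{bc}).

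\section{The Total Scattered Power}

The power radiated into the vacuum is a weighted integral of $|\hat\psi(q)|^2$ over $-1<q<1$~\cite{MSLM}. Its ratio $S$ to the incident power is the leakage. Thus $S=0$ when the spectrum of $\psi$ avoids this interval.

If the field decays exponentially as $z\to\pm\infty$, Eqs.~(\ref{helm}) and (\ref{bc}) imply that the flux
\begin{equation}
I=\im\Big[\int_\zeta^\infty H^{>*}\partial_xH^>dz+\frac1\e\int_{-\infty}^\zeta H^{<*}\partial_xH^<dz\Big]
\end{equation}
is independent of $x$. On a flat surface with $\psi=A_+e^{ikx}+A_-e^{-ikx}$ it equals
\begin{equation}
I=\frac{k(1-\e^{-2})}{2\beta_0(k)}\big(|A_+|^2-|A_-|^2\big).\label{flux}
\end{equation}
The difference of two scattering solutions with the same incident wave receives no power, and therefore emits none. One solution is thus enough to determine $S$, the reflection amplitude $r$, and the transmissivity $T$.

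A profile that is strictly flat outside a finite segment cannot serve our purpose. For such a profile Eq.~(\ref{ident}) expresses $\widehat{\cV\psi}(p)$ as an integral over the segment, which is analytic in $p$ near the real axis. If $\hat\psi$ vanishes for $-1<p<1$, Eq.~(\ref{rre}) then forces $D\hat\psi\equiv0$, and there is no reflected wave. This kind of analyticity argument is well known for open waveguides~\cite{Hazard}. We therefore allow the profile to have tails, bounded by the envelope
\begin{equation}
b(x)=\exp\big[-\mathrm{dist}(x,[0,L])^{1/2}\big],\qquad \int b\,dx=L+4.
\end{equation}

\section{The Random Surface}

Let $\kappa(x)$ be a complex measurable function that vanishes outside $[0,L]$ and obeys $|\kappa|\le\delta$. The one-dimensional problem that we wish to reproduce is
\begin{equation}
a_+'=\kappa a_-,\qquad a_-'=\kappa^*a_+.\label{cme}
\end{equation}
In this section $C$, $C_1$, $c_0$, $c_1$, and $\beta_*$ denote positive constants that depend only on $\e$. The value of $C$ may change from line to line.

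\medskip\noindent\textbf{Theorem 1.} \emph{There is a constant $c_1$ such that, whenever
\begin{equation}
\delta\ln(2+\delta L)\le c_1,\label{cond}
\end{equation}
one can construct a real band-limited profile $\zeta$ and a complex phase $\theta$ with the following properties.}

\emph{(i) $|\zeta|\le C\delta b$ and $|\theta'-k|\le C\delta^2b$. The difference $\theta-kx$ tends to $0$ as $x\to-\infty$, and to a real number $\phi$ as $x\to+\infty$.}

\emph{(ii) To each solution of Eqs.~(\ref{cme}) there corresponds an exact solution of Eqs.~(\ref{helm}) and (\ref{bc}) that decays exponentially as $z\to\pm\infty$. Its spectrum on planes above the surface avoids $[-1,1]$, and for $z\ge\zeta(x)$
\begin{equation}
\big|H^>-(a_+e^{i\theta}+a_-e^{-i\theta^*})e^{-\beta_0(k)z}\big|
\le C\delta\,b(x)\,|e^{i\theta}|\,(|a_+|+|a_-|)\,e^{-\beta_*z}.\label{field}
\end{equation}
Consequently $S=0$ for both directions of incidence. For a wave incident from the left, $r$ is exactly the reflection amplitude of Eqs.~(\ref{cme}), and the transmission amplitude is that of Eqs.~(\ref{cme}) multiplied by $e^{i\phi}$.}
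\medskip

We first define the surface. We then prove the theorem, and apply it to a random $\kappa$.

\subsection{The filters}

Solutions of Eqs.~(\ref{cme}) can grow exponentially, so we need band-pass filters whose kernels decay faster than this growth. Let $\mu$ be a multiple of $\delta$, to be fixed below, and set
\begin{equation}
w(t)=\exp\big[\mu\min(|t|,L+4)+|t|^{1/2}\big].
\end{equation}
Then $w(s+t)\le w(s)w(t)$, $|t|\le w(t)$, and $b(y)\le b(x)w(y-x)$. Fix an integer $J$ such that $h=k/J\le\min(1,k-1)/10$, and put $p_j=jh$.

Suppose that $\mu\ln(2+\mu L)\le c_0$. Let $\lambda_1\ge\lambda_2\ge\dots$ be the decreasing rearrangement of the numbers
\begin{equation}
\frac{4e\mu}{n}\quad\big(1\le n\le\lceil4\mu(L+4)\rceil\big),\qquad\frac{h}{12\,n^{3/2}}\quad(n\ge1).
\end{equation}
For small $c_0$ their sum is at most $h/2$, and hence $n\lambda_n\le h/2$. This is the origin of the logarithm in Eq.~(\ref{cond}). Following a classical construction~\cite{Hormander}, let $\eta$ be the indicator function of $[-h/2,h/2]$ convolved with the uniform probability densities on all the intervals $[-\lambda_n,\lambda_n]$. It is smooth, even, and supported in $[-h,h]$, and $|\eta^{(n)}|\le(\lambda_1\cdots\lambda_n)^{-1}$. The functions $\eta_j(p)=\eta(p-p_j)$ sum to one.

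Let $A(p)$ be analytic and bounded by $M$ in the disc $|p-p_j|\le2h$. We claim that the convolution kernel $\cK$ of $(A\eta_j)(P)$ obeys
\begin{equation}
\int|\cK(t)|\,w(t)^4\,dt\le CM,\label{ker}
\end{equation}
uniformly in $\mu$, $L$, and $j$. Indeed, the Cauchy inequalities and the Leibniz rule give
\begin{equation}
|(A\eta_j)^{(n)}|\le\frac{M}{\lambda_1\cdots\lambda_n}\sum_{l=0}^n\ \prod_{i=n-l+1}^n\frac{i\lambda_i}{h}\le\frac{2M}{\lambda_1\cdots\lambda_n}.
\end{equation}
Hence $|\cK(t)|\le CM\prod_{i\le n}(\lambda_i|t|)^{-1}$ for every $n$. Take for $n$ the number of indices with $\lambda_i|t|\ge e$. This number is at least $4\mu\min(|t|,L+4)+(h|t|/12e)^{2/3}-2$, and Eq.~(\ref{ker}) follows. The same argument in two variables shows that the kernel of $A(p,q)\eta_j(p)\eta_l(q)$ obeys
\begin{equation}
\iint|\cK(s,t)|\,w(s)^4w(t)^4\,ds\,dt\le CM,\label{ker2}
\end{equation}
when $A$ is analytic and bounded by $M$ on the product of the two discs.

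The filters that we use are
\begin{equation}
\chi_1=\sum_{j=-J-2}^{J-5}\eta_j,\qquad
\chi_2=\sum_{j=J-4}^{J+2}\eta_j,\qquad
\rho=\sum_{j=J-5}^{J+5}\eta_j,\qquad
\Pi_n=\sum_{|j|\ge J+n}\eta_j.
\end{equation}
They satisfy $\chi_1+\chi_2+\Pi_3=1$. The function $\chi_1$ is supported in $[-k-3h,k-4h]$, and equals one at $-k$ and throughout the radiative region. The function $\rho$ is supported in $[k-6h,k+6h]$, and equals one on the support of $\chi_2$. The function $\Pi_n$ vanishes for $|p|\le k+(n-1)h$, and equals one for $|p|\ge k+nh$.

All our fields will have their spectra in $|q|\ge k-6h>1$. We therefore insert in Eq.~(\ref{Vn}) the factor $\sum_{|l|\ge J-6}\eta_l(q)$, which equals one there. Each function that multiplies an $\eta_j$ below is analytic on the corresponding disc, so that Eqs.~(\ref{ker}) and (\ref{ker2}) apply.

\subsection{The surface profile function}

The unknown of the design problem is a single complex function $F(x)$, with $|F|\le C\delta b$. From it we form the profile and the phase,
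\begin{gather}
\zeta=2\re Z,\qquad Z=\Big[\frac{\chi_1(p)}{V(p,k)}\Big]_{p=k+P}F,\label{zeta}\\
\theta=kx+\int_{-\infty}^x\vartheta\,dy,\qquad \vartheta=\Big[\frac{(p-k)\chi_2(p)}{D(p)}\Big]_{p=k+P}F.\label{theta}
\end{gather}
It is enough to consider solutions of Eqs.~(\ref{cme}) with $a_-=a_+^*$, since all others are complex combinations of these. The function $u=a_+e^{i\theta}$ is bounded and satisfies
\begin{equation}
u'=i(k+\vartheta)u+\tk u^*,\qquad\tk=\kappa\,e^{2i\re\theta}.\label{u}
\end{equation}
For each solution $u$ we put $f=2\re(Fu)$, and define the real functions $\psi$ and $E$ by
\begin{align}
\psi&=2\re(\rho u)+\frac{\Pi_3-\Pi_7}{D}f-\frac{\Pi_4}{D}\cV\psi,\label{psi}\\
E&=2\re(D\rho u)+\Pi_3f+(1-\Pi_4)\cV\psi.\label{E}
\end{align}
Equation (\ref{psi}) will be solved by its Neumann series. By construction the spectrum of $\psi$ lies in $|q|\ge k-6h$, so that it contains no radiative components.

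The supports of the filters give $\Pi_7E=\Pi_7f$, and therefore
\begin{equation}
D\psi+\cV\psi=E-\Pi_7f=(1-\Pi_7)E.\label{res}
\end{equation}
Thus the reduced Rayleigh equation holds if $E=0$. Now $E(x)$ is a real-linear functional of the solution $u$, which is determined by the single number $u(x)$. Hence there is a unique function $\Phi$, depending on $F$ but not on $u$, such that
\begin{equation}
E(x)=2\re[\Phi(x)u(x)].
\end{equation}
The surface is obtained from the limit of the iteration
\begin{equation}
F_0=0,\qquad F_{n+1}=F_n-\Phi[F_n].\label{iter}
\end{equation}
The reason for using $\Phi$ rather than $E$ is that $\Phi$ measures the error relative to the local amplitude of the wave. It remains small, uniformly along the surface, even when that amplitude changes by many orders of magnitude.

\subsection{The leading order}

Fix a point $x$, and let $u(x)=\xi$ with $|\xi|=1$. As functions of a running variable $y$, write
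\begin{equation}
u=u_0+v,\qquad u_0(y)=\xi e^{ik(y-x)},\qquad\psi=\psi_0+\psi_1,\qquad\psi_0=2\re u_0.
\end{equation}
With $m(p)=D(p)\rho(p)/(p-k)$, Eq.~(\ref{u}) gives $D\rho u=m(P)(\vartheta u-i\tk u^*)$. We substitute this in Eq.~(\ref{E}), and first replace $u$ by $u_0$ and $\cV\psi$ by $\cV_1\psi_0$, where $\cV_1=\cV_1[\zeta]$. The four resulting contributions to $\Phi(x)$ are as follows.

The term containing $\vartheta$ gives $m(k+P)\vartheta=\chi_2(k+P)F$. The term containing $f$ gives $\Pi_3(k+P)F$. The term containing $\cV_1$ gives $[(1-\Pi_4(p))V(p,k)]_{p=k+P}(Z+Z^*)$. Here $Z^*$ drops out, because its spectrum lies above $4h$, while $\Pi_4=0$ on the support of $\chi_1$. This term is therefore $\chi_1(k+P)F$. Finally, the term containing $\tk$ gives
\begin{equation}
\sigma=m(-k-P)(i\tk^*).\label{sigma}
\end{equation}
The first three contributions add up to $F$. Hence
\begin{equation}
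\Phi=F+\sigma+\nu,
\end{equation}
where the remainder $\nu$ is given exactly by
\begin{equation}
2\re[\xi\nu(x)]=\Big\{2\re m(P)(\vartheta v-i\tk v^*)+2\Pi_3\re(Fv)
+(1-\Pi_4)\big[\cV\psi_1+(\cV-\cV_1)\psi_0\big]\Big\}_{y=x}.\label{nu}
\end{equation}
The iteration (\ref{iter}) is the map $F\mapsto-\sigma-\nu$.

\subsection{Convergence of the iteration}

By Eq.~(\ref{ker}), there is a constant $C_1\ge1$ that exceeds twice $\int|\cK|w\,dt$ for each of the three filters in Eqs.~(\ref{zeta}), (\ref{theta}), and (\ref{sigma}). We now fix $\mu=8C_1^2\delta$. If $c_1$ is small, Eq.~(\ref{cond}) implies $\mu\ln(2+\mu L)\le c_0$, and also that $\delta$ is small.

We work in the set of measurable functions with $|F|\le2C_1\delta b$. It is complete for the exponentially weighted distance (a device due to Bielecki~\cite{Bielecki})
\begin{equation}
d(F,\tilde F)=\sup_x\frac{|F(x)-\tilde F(x)|}{b_\mu(x)},\qquad
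b_\mu(x)=b(x)\exp\Big(\mu\int_{-\infty}^xb\,dy\Big).
\end{equation}
Note that $b_\mu(y)\le b_\mu(x)w(y-x)$. Let $\Delta$ denote the change in a quantity when $F$ is replaced by $\tilde F$ at fixed $x$ and $\xi$, and write $d=d(F,\tilde F)$. Then
\begin{equation}
|\zeta|,|\vartheta|\le2C_1^2\delta b,\qquad|\kappa|+|\vartheta|\le\mu b,\qquad
|\Delta\zeta|,|\Delta\vartheta|\le C_1d\,b_\mu.
\end{equation}
Since $b(x)\int_{-\infty}^xb_\mu\,dy\le b_\mu(x)/\mu$, we have $|\Delta\tk|\le(2C_1\delta/\mu)\,d\,b_\mu$. It follows that
\begin{equation}
|\sigma|\le C_1\delta b,\qquad|\Delta\sigma|\le\tfrac14d\,b_\mu.\label{sigest}
\end{equation}

To estimate $\nu$ we use, for $0\le s\le4$, the following norms centered at $x$:
\begin{equation}
\|g\|_s=\sup_y\frac{|g(y)|}{w(y-x)^s},\qquad
\tn g_s=\sup_je^{|p_j|}\|\eta_j(P)g\|_s.
\end{equation}
We have $|g(x)|\le\|g\|_s\le C\tn g_s$. By Eq.~(\ref{ker}), each of our filters of bounded support maps the first norm boundedly into the second, and $\Pi_3$ is bounded in the first norm.

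Equation (\ref{u}) and Gronwall's inequality give $|u(y)|\le w(y-x)$. In Duhamel's formula for $v$ we lose one factor of $w$ for $u$, one for moving the envelope to the point $x$, and one for the length of the interval of integration. In the formula for $\Delta v=\Delta u$ we lose one more for the propagator. Thus
\begin{equation}
\|u\|_1\le1,\qquad\|v\|_3\le C\delta b(x),\qquad\|\Delta v\|_4\le Cd\,b_\mu(x).\label{v}
\end{equation}

We next bound the operators (\ref{Vn}). Let $Y$ be bounded and integrable, with spectrum in $[-3kn,3kn]$, as is the case for $\zeta^n$ and $\Delta(\zeta^n)$. The part of $\cV_n[Y]$ that contains the factor $\eta_j(p)\eta_l(q)$ acts as
\begin{equation}
g(y)\mapsto\iint\cK(t,t')\,Y(y-t)\,g(y-t-t')\,dt\,dt',
\end{equation}
and vanishes unless $|p_j-p_l|\le3kn+2h$. On the discs, $\beta(p)=|\re p|+O(1)$ and $\beta_0(q)=|\re q|+O(1)$. Together with
\begin{equation}
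\beta(p)\beta_0(q)-pq=-\beta(p)\Gamma-\e+p(p-q),
\end{equation}
this shows that $|V\Gamma^{n-1}|/n!\le(1+|p_j|)(Cn)^n/n!\le C^n(1+|p_j|)$ for the nonzero parts. In each of them $g$ may be replaced by $(\eta_{l-1}+\eta_l+\eta_{l+1})g$. At most $Cn$ values of $l$ occur for each $j$, and $e^{|p_j|-|p_l|}\le C^n$. Equation (\ref{ker2}) therefore gives
\begin{equation}
e^{|p_j|}\,\|\eta_j\cV_n[Y]g\|_{s+s'}\le C^n(1+|p_j|)\,\|Y\|_{s'}\tn g_s,\qquad s+s'\le4.\label{Vest}
\end{equation}

Let $\cU$ be either $(\Pi_4/D)\cV$ or $(1-\Pi_4)\cV$. In the first case the factor $1+|p_j|$ is compensated by $1/D$, because $|D(p)|/|p|\to|1+\e|\ne0$ as $|\re p|\to\infty$. In the second case only finitely many $j$ occur. We also have
\begin{equation}
\|\zeta^n\|_0\le(C\delta)^n,\qquad\|\zeta^n\|_1\le(C\delta)^nb(x),\qquad
\|\Delta(\zeta^n)\|_1\le C^n\delta^{n-1}d\,b_\mu(x).
\end{equation}
Summing Eq.~(\ref{Vest}) over $n$, we obtain
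\begin{equation}
\tn{\cU g}_s\le C\delta\tn g_s,\qquad
\tn{\cU g}_{s+1}\le C\delta b(x)\tn g_s,\qquad
\tn{(\Delta\cU)g}_{s+1}\le Cd\,b_\mu(x)\tn g_s,\label{U}
\end{equation}
where $s\le4$ in the first inequality and $s\le3$ in the other two. Each bound gains a further factor of $\delta$ if the term $n=1$ is omitted.

The first bound shows that the Neumann series for Eq.~(\ref{psi}) converges in all these norms. With $\cU=(\Pi_4/D)\cV$, that equation reads
\begin{equation}
(1+\cU)\psi_1=2\re(\rho v)+\frac{\Pi_3-\Pi_7}{D}f-\cU\psi_0.
\end{equation}
We have $\tn{\psi_0}_0\le C$, $\|f\|_2\le C\delta b(x)$, and $\|\Delta f\|_4\le Cd\,b_\mu(x)$. Applying Eqs.~(\ref{v}) and (\ref{U}) to this equation, and to the difference of the equations for $F$ and $\tilde F$, we find
\begin{equation}
\tn{\psi_1}_3\le C\delta b(x),\qquad\tn{\Delta\psi_1}_4\le Cd\,b_\mu(x).\label{psi1}
\end{equation}

Every term in Eq.~(\ref{nu}) contains at least two small factors. A change in $F$, $\vartheta$, $\tk$, or $\cV$ costs one power of $w$, and multiplies $v$, $\psi_1$, or $\psi_0$, which cost at most three. A change in $v$ or $\psi_1$ costs four powers, and multiplies a factor that is uniformly $O(\delta)$. Equations (\ref{v}), (\ref{U}), and (\ref{psi1}) thus apply to every term. Since $x$ and $\xi$ are arbitrary,
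\begin{equation}
|\nu|\le C\delta^2b,\qquad|\Delta\nu|\le C\delta\,d\,b_\mu.\label{nuest}
\end{equation}
By Eqs.~(\ref{sigest}) and (\ref{nuest}), for small $c_1$ the map $F\mapsto-\sigma-\nu$ takes our set into itself and reduces distances by a factor of at least two. The iteration (\ref{iter}) therefore converges to a function $F$ for which $\Phi=0$. By Eq.~(\ref{res}), the reduced Rayleigh equation then holds for every solution $u$.

The spectrum of $\sigma$ lies within $6h$ of $-2k$, so $\sigma$ does not contribute to Eq.~(\ref{theta}). Hence $|\vartheta|\le C\delta^2b$. The profile is
\begin{equation}
\zeta=2\re\big[g_0(P)\big(\kappa\,e^{2i\re\theta}\big)\big]+O(\delta^2b),\qquad
g_0(Q)=\frac{i\chi_1(k-Q)\,m(Q-k)}{V(k-Q,k)}.\label{lead}
\end{equation}
The filter $g_0$ is supported in $[2k-6h,2k+3h]$, and Eq.~(\ref{values}) gives $g_0(2k)=i|\e|^{1/2}/2k^4$. To leading order, then, the roughness occupies narrow bands about $\pm2k$, as in Ref.~\cite{MSLM}. The correction of order $\delta^2$ cancels the radiation from all higher orders.

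\subsection{The fields in the vacuum and in the metal}

By Eq.~(\ref{psi1}), the part of $\psi$ with wave numbers near $p_l$ is $O(e^{-|p_l|})$. The expression (\ref{ray}), summed over these parts, therefore converges with all its derivatives for $z\ge-1/2$. This region contains the surface when $c_1$ is small. On the discs with $|l|\ge J-6$ we have $\re\beta_0\ge\beta_*>0$. Applying Eq.~(\ref{ker}) to $e^{-z\beta_0}\eta_l$, and using Eq.~(\ref{psi1}), we obtain Eq.~(\ref{field}). The same argument bounds the derivatives of $e^{-z\beta_0(P)}\psi_1$.

To obtain the field in the metal we use the Green's function $\mathcal G=K_0(|\e|^{1/2}|{\bf r}-{\bf r}'|)/2\pi$, which decays exponentially, and set
\begin{equation}
W({\bf r})=\int dx'\,\big[\mathcal G\,\e\,\partial'_\perp H^>-H^>\partial'_\perp\mathcal G\big]_{z'=\zeta(x')}.
\end{equation}
For $z>\max\zeta$ the plane-wave expansion of $\mathcal G$ and Eq.~(\ref{ident}) give
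\begin{equation}
W=-\frac{e^{-z\beta(P)}}{2\beta(P)}\,(D\psi+\cV\psi)=0.
\end{equation}
This step is valid although $\psi$ does not decay. After multiplication by $\eta_j(p)\eta_l(q)$ the identity relates operators with integrable kernels, so it extends to bounded functions, and the sum over $l$ converges.

Since $W$ is real analytic off the surface, it vanishes everywhere above the surface. The standard jump relations for layer potentials~\cite{CK} state that $W$ and $\partial_\perp W$ increase by $H^>$ and $\e\,\partial_\perp H^>$ on passing downward through it. Hence $H^<=W$ satisfies Eqs.~(\ref{helm}) and (\ref{bc}). Its gradient is bounded up to the surface, and it decays exponentially with depth.

As $x\to\pm\infty$ the profile and its derivatives tend to zero, and $H^>$, and with it $W$, approach the fields of a flat surface. The flux therefore tends to the value (\ref{flux}), with $|A_\pm|=|e^{i\theta}a_\pm|$. Both the flux and $|a_+|^2-|a_-|^2$ are independent of $x$. It follows that $|e^{i\theta}|\to1$ as $x\to+\infty$, so that $\phi$ is real. The statements about the reflection and transmission amplitudes now follow from Eq.~(\ref{field}). This proves Theorem 1.

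\subsection{The localization length}

Each iterate in Eq.~(\ref{iter}), and hence the limit, depends measurably on $\kappa$. A random $\kappa$ therefore defines a random surface, and $S=0$ in every realization that satisfies Eq.~(\ref{cond}).

As an example, divide $[0,L]$ into $N$ cells of length $\ell$. In the $n$th cell put $\kappa=\delta e^{i\varphi_n}$, with independent phases $\varphi_n$ distributed uniformly on $[0,2\pi)$. Theorem 1 reduces the calculation of $T$ to the random-phase model of Anderson, Thouless, Abrahams, and Fisher~\cite{ATAF}, whose solution we recall. For the solution with $a_+(0)=1$ and $a_-(0)=0$ we have $T=|a_+(L)|^{-2}$ and $|a_-/a_+|<1$. Passage through the $n$th cell increases $\ln|a_+|$ by $\ln\cosh\delta\ell+X_n$, where
\begin{equation}
X_n=\ln\big|1+e^{i\varphi_n}(a_-/a_+)\tanh\delta\ell\big|
\end{equation}
and the amplitudes are taken at the entrance to the cell. The average of $X_n$ over $\varphi_n$ is zero, and $|X_n|\le2\delta\ell$. The transmissivity of the rough surface therefore obeys, with no approximation,
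\begin{equation}
\langle\ln T\rangle=-\frac{L}{\ell_T},\qquad\ell_T=\frac{\ell}{2\ln\cosh\delta\ell}.\label{loc}
\end{equation}
Azuma's inequality for martingales with bounded increments~\cite{Azuma} gives
\begin{equation}
\mathrm{Prob}\big(|\ln T+L/\ell_T|\ge s\big)\le2\exp\big[-s^2/(32N\delta^2\ell^2)\big].
\end{equation}
All the power that is not transmitted is reflected as a surface wave. For $\ell=1/\delta$ we have $L/\ell_T=2N\ln\cosh1\simeq0.87N$, and Eq.~(\ref{cond}) allows any $N\le e^{c_1/\delta}-2$.

\section{The Greatest Length of a Surface without Leakage}

The restriction (\ref{cond}) is not an artifact of the construction. The following statement applies to the total field on a plane above any surface without leakage, whatever the cause of its decay. It is a quantitative form of Beurling's principle that a function with a gap in its spectrum cannot decay too rapidly on a half-line~\cite{Koosis}.

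\medskip\noindent\textbf{Theorem 2.} \emph{Let the spectrum of $\psi$ avoid $(-1,1)$. Suppose that, for some $|r|\le1$, $M\ge3$, and $0<\gamma\le1$,
\begin{equation}
|\psi-e^{ikx}-re^{-ikx}|\le\tfrac12\quad(x\le0),\qquad
|\psi|\le Me^{-\gamma\min(x,L)}\quad(x>0).\label{hyp}
\end{equation}
Then, with an absolute constant $C$,
\begin{equation}
\gamma L\le CM\ln(16M)\,e^{4(k-1)/\gamma}.\label{max}
\end{equation}}

To prove this, define
\begin{equation}
\Psi(p)=\int_{-\infty}^L\psi e^{-ipx}dx\quad(\im p>0),\qquad
\Psi(p)=-\int_L^\infty\psi e^{-ipx}dx\quad(\im p<0).
\end{equation}
The jump of $\Psi$ across the real axis is $\hat\psi$, so $\Psi$ is analytic across $(-1,1)$. The function $G(s)=\gamma\Psi(1+\gamma s)/M$ obeys
\begin{equation}
|G|\le\frac1{\im s}+\frac1{1-\im s}\quad(0<\im s<1),\qquad
|G|\le\frac{e^{-\gamma L}}{|\im s|}\quad(\im s<0).
\end{equation}
We use twice the two-constants theorem, which states that $\ln|G|$ is bounded by the average of its boundary bounds with respect to harmonic measure.

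On the circle $|s+1|=\frac12$ we have $|\frac14-(s+1)^2|=|\im s|$. Thus $[\frac14-(s+1)^2]G$ is bounded by $2$ on the upper half of the circle, and by $e^{-\gamma L}$ on the lower half. By Harnack's inequality the lower half has harmonic measure at least $\frac16$ at all points with $|s+1|\le\frac14$. At these points, therefore, $|G|\le11e^{-\gamma L/6}$.

Next put $\tau=1/(8M)$. In the strip $\tau/2\le\im s\le1-\tau/2$ we have $|G|\le32M$. The smaller bound just found holds on the part $|\re s+1|\le\frac18$ of its lower edge. The Poisson kernel of the strip, whose width is $a=1-\tau$, is
\begin{equation}
\frac{\sin(\pi Y/a)}{2a[\cosh(\pi X/a)-\cos(\pi Y/a)]},
\end{equation}
where $X$ and $Y$ are the horizontal and vertical distances from the boundary point. Since $\pi/a<4$, this part of the edge has harmonic measure $\Omega\ge(CM)^{-1}e^{-4(k-1)/\gamma}$ at $s_*=(k-1)/\gamma+i\tau$. Hence
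\begin{equation}
|G(s_*)|\le32Me^{-\Omega\gamma L/6}.
\end{equation}
On the other hand, $s_*$ corresponds to $p=k+iy$ with $y=\gamma\tau$, where the incident wave makes $\Psi$ large. From Eq.~(\ref{hyp}),
\begin{equation}
|G(s_*)|\ge\frac\gamma M\Big[\frac1y-\frac1{2y}-\frac1{2k}-\frac M{\gamma-y}\Big]\ge2.
\end{equation}
The last two inequalities give Eq.~(\ref{max}).

To compare the two theorems, take $\kappa=\delta$ on $[0,L]$. There the scattering solution of Eqs.~(\ref{cme}) has
$|a_+|+|a_-|=e^{\delta(L-x)}/\cosh\delta L\le2e^{-\delta x}$.
For small $\delta$, properties (i) and (ii) of Theorem 1 imply that $e^{\beta_0(k)/2}H^>(x,\frac12)$ satisfies Eq.~(\ref{hyp}) with $M=3$ and $\gamma=\delta/2$. By Eq.~(\ref{max}), these properties must fail once $\delta L>Ce^{8(k-1)/\delta}$. Condition (\ref{cond}) is therefore optimal apart from the value of $c_1$.

\section{Conclusions}

We have constructed random surfaces on which a surface plasmon polariton has no leakage to any order in the roughness, and on which its transmissivity is exactly that of a prescribed one-dimensional random medium. The localization length (\ref{loc}) is then free of any radiative contribution. Exponential decay at a small rate $\gamma$ can be combined with zero leakage up to lengths whose logarithm is of order $1/\gamma$, and no farther.

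These results concern a lossless metal at one frequency. The absorption included in the calculations of Ref.~\cite{MSLM} is not covered, because the construction uses real solutions of the field equations. The constant $c_1$ has not been evaluated, so we do not claim that the roughness amplitudes simulated there satisfy Eq.~(\ref{cond}).

\end{document}
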